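\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rational morphisms of gDH systems]{Rigidity of rational morphisms between\\ generalized Darboux--Halphen systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maier constructed rational solution-preserving maps between generalized
Darboux--Halphen (gDH) systems out of hypergeometric transformations. The
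converse problem, of finding all dominant rational solution-preserving maps,
is treated here. A proper gDH system has a signature, made up of the orders
of the three local projective monodromies of its hypergeometric equation. It
is shown that if the triangle group of this signature is not virtually
cyclic, then every such map from a gDH system onto the given one is
hypergeometric. These maps are listed, with necessary and sufficient
conditions on the parameters. The hypothesis on the signature is sharp, since
non-hypergeometric maps occur for every other signature. Outside a resonant
subcase of finite monodromy, the targets of non-hypergeometric maps are
determined exactly: they make up four families and their quadratic images.
\end{abstract}

\maketitle

\section{Introduction: gDH Systems and Their Morphisms}

A homogeneous quadratic differential system (HQDS) is a system $\dot x=Q(x)$
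on~$\C^r$ in which every $Q_i$ is a quadratic form, the dot standing for
${\rm d}/{\rm d}\tau$. A rational map $x=\Phi(\tilde x)$ carries solutions of
$\dot{\tilde x}=\tilde Q(\tilde x)$ to solutions of $\dot x=Q(x)$ when
$Q\circ\Phi=({\rm d}\Phi)\tilde Q$. By a \emph{morphism} we mean a dominant
rational map with this property. Its degree is arbitrary, and it is not
assumed to be homogeneous. We regard it as an inclusion
$\C(x)\subset\C(\tilde x)$ of differential fields. Tildes always refer to the
source.

Our subject is the class of \emph{generalized Darboux--Halphen} (gDH) systems
of Maier~\cite{Maier},
\begin{equation}\label{eq:gDH}
\dot x_i=-a_i(x_i-x_j)(x_k-x_i)+b_1x_2x_3+b_2x_3x_1+b_3x_1x_2-c\,x_jx_k,
\end{equation}
where $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. Put
\[
\beta=2c-b_1-b_2-b_3,\qquad \gamma=c-a_1-a_2-a_3 .
\]
The system is \emph{proper} if $c\beta\gamma\neq0$. When $b_1=b_2=b_3=c/2$ it
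is a classical Darboux--Halphen (DH) system.

In a proper system, a power of the derivative of $t=-(x_2-x_3)/(x_1-x_2)$
satisfies, as a function of~$t$, a Papperitz equation (PE): a second-order
Fuchsian equation with singular points among $(t_1,t_2,t_3)=(0,1,\infty)$.
The central result of~\cite[\S\,3]{Maier} is that lifting the PE along
certain coverings $t=R(\tilde t)$ produces morphisms of gDH systems, under
sufficient conditions on the parameters. The coverings are the classical ones
of Goursat~\cite{Goursat} and the sporadic ones classified by
Vid\=unas~\cite{Vid05}. Earlier instances, between DH systems with modular
solutions, are due to Harnad and McKay~\cite{HM}.

Call a morphism of gDH systems \emph{hypergeometric} if $t\in\C(\tilde t)$,
and \emph{exotic} otherwise. Call a proper system \emph{rigid} if it is not
the target of an exotic morphism from any proper gDH system. The natural
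question is whether every proper system is rigid. The answer is governed by
the \emph{signature} $(m_1,m_2,m_3)$, where $m_i\in\{1,2,\dots,\infty\}$ is
the order of the projective monodromy of the PE around~$t_i$. If one $m_i$
is~$1$, the other two are equal. Up to order, a signature is of one of four
types:
\begin{center}
\begin{tabular}{ll}
\emph{hyperbolic}: & $\sum 1/m_i<1$;\\
\emph{crystallographic}: & $(3,3,3)$, $(2,4,4)$, $(2,3,6)$;\\
\emph{cylindrical}: & $(\infty,1,\infty)$, $(\infty,2,2)$;\\
\emph{spherical}: & $\sum 1/m_i>1$.
\end{tabular}
\end{center}
The first two types are those for which the triangle group is not virtually
cyclic. We prove four things.

\smallskip
(1)\quad A proper system of hyperbolic or crystallographic signature is
rigid, and receives no morphism from an improper gDH system. Moreover, a
morphism onto it from any HQDS, in any number of variables, is homogeneous.
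(See Theorem~\ref{thm:rigid}.)

\smallskip
(2)\quad All morphisms from gDH systems onto these targets can be listed
(Theorem~\ref{thm:list}). Besides linear maps, they come from seven classical
coverings, nine sporadic ones, and coverings of unbounded degree attached to
elliptic integrals. This turns Maier's existence theorem into a
classification.

\smallskip
(3)\quad Not every proper system is rigid. For each cylindrical or spherical
signature there is a counterexample (Theorem~\ref{thm:sharp}). Thus (1) holds
for the largest possible set of signatures.

\smallskip
(4)\quad Apart from systems that are both spherical and `resonant,' the
non-rigid systems are exactly the members of four explicit families and their
quadratic images (Theorem~\ref{thm:exotic}). In particular, rigidity is
decided for every proper system whose PE has infinite projective monodromy.
The resonant spherical systems are not classified here.

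\smallskip
The proof of (1) adapts an idea from the birational theory of foliated
surfaces of Mendes, McQuillan and Brunella (see~\cite[\S\,7]{Brunella}): the
pluricanonical forms of a Riccati foliation come from its base orbifold, so
that in Kodaira dimension one they recover the fibration. Cantat and
Favre~\cite{CF} and Favre and Pereira~\cite{FP} used that theory to classify
foliations with rational self-maps. Monomial maps of tori, which underlie
\S\,\ref{sec:exotic}, also appear in their work. For the foliations induced
by Halphen and Chazy equations, see~\cite{Guillot,GM}. A morphism in our
sense need not descend to a map of surfaces, so we argue directly in higher
dimension. For two DH systems whose PE's have no Liouvillian solutions, the
algebraic dependence of $t$ and~$\tilde t$ can also be drawn from the
transcendence theorems of~\cite{BCFN,CFN}, and no novelty is claimed for that
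case. The only classification results that our proofs import are Vid\=unas's
lists of coverings.

\section{The Papperitz Equation of a gDH System}

This section rederives the part of the integration scheme
of~\cite[\S\,2]{Maier} that we need, in coordinates that remain valid for
improper systems. We write $S=\{0,1,\infty\}$.

\subsection{Riccati coordinates}\label{subsec:coords}

Define $(t,u,y)$ by $x=(u-t+1,\,u-t,\,u)\,y$, so that $t$ is as above and
$y=x_1-x_2$. Put $\epsilon_i=b_j+b_k-c-a_i$. Substitution in~\eqref{eq:gDH}
shows that the derivation $D={\rm d}/{\rm d}\tau$ equals $y\delta$, where
\begin{align}
\delta&=\gamma t(1-t)\,\partial_t+q(t,u)\,\partial_u
 +\bigl[cu+a_1(1-t)-a_2t\bigr]\,y\partial_y,\label{eq:delta}\\
q(t,u)&=-\beta u^2+\bigl[\epsilon_1(1-t)-\epsilon_2t\bigr]u
 +(c-a_3-b_3)\,t(1-t).\nonumber
\end{align}
Suppose that $c\gamma\neq0$. Then $\C(x)=\C(t,\dot t,\ddot t)$, because
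\begin{equation}\label{eq:recover}
\begin{gathered}
x_1-x_3=\frac{\dot t}{\gamma t},\qquad
x_2-x_3=\frac{\dot t}{\gamma(t-1)},\\
c\,x_3=\frac{\ddot t}{\dot t}
-\Bigl(1+\frac{a_1}\gamma\Bigr)\frac{\dot t}{t}
-\Bigl(1+\frac{a_2}\gamma\Bigr)\frac{\dot t}{t-1}.
\end{gathered}
\end{equation}
Along solutions, $u$ obeys the Riccati equation
\begin{equation}\label{eq:riccati}
\gamma t(1-t)\,{\rm d}u=q(t,u)\,{\rm d}t.
\end{equation}
Introduce the parameters
\[
\lambda=\beta/c,\qquad \alpha_i=\epsilon_i/\gamma,\qquad
\nu_i=\lambda a_i/\gamma,\qquad \nu_i'=\nu_i+\alpha_i.
\]
(In~\cite{Maier}, $\lambda$ is written~$\bar n$.) The function
$v=\ddot t/\dot t^2$ is a polynomial of degree one in~$u$ over $\C(t)$, with
leading coefficient $c/[\gamma t(1-t)]$. Hence ${\rm d}v/{\rm d}t$ equals
$-\lambda v^2$ plus terms of lower degree in~$v$.

Now let the system be proper. By~\eqref{eq:riccati},
$W=\beta u/[\gamma t(1-t)]$ is the logarithmic derivative $F'/F$ of a
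solution of
\begin{equation}\label{eq:GHE}
F''+\Bigl(\frac{1-\alpha_1}{t}+\frac{1-\alpha_2}{t-1}\Bigr)F'
+\frac{A(A+\alpha_3)}{t(t-1)}\,F=0,
\end{equation}
where $A=\beta/\gamma=\lambda+\sum\nu_i=\frac12(1-\sum\alpha_i)$.
By~\eqref{eq:recover}, $f=\dot t^\lambda$ is proportional to
$t^{\lambda+\nu_1}(t-1)^{\lambda+\nu_2}F$. The linear equation satisfied
by~$f$ is the PE of the system.

\begin{definition}
Let $\xi$ be a local coordinate at $s\in\PP^1_t$. The unordered pair $\cN(s)$
of \emph{offset exponents} consists of the exponents at $\xi=0$ of the
equation satisfied by $(\dot\xi/\xi)^\lambda$. Thus
$\cN(t_i)=\{\nu_i,\nu_i'\}$, and $\cN(s)=\{-\lambda,1-\lambda\}$ for
$s\notin S$. The point $t_i$ is \emph{restricted of index}~$m$ if
$\cN(t_i)=m^{-1}\{-\lambda,1-\lambda\}$.
\end{definition}

Fuchs's relation reads
\begin{equation}\label{eq:fuchs}
\textstyle\sum_i(\nu_i+\nu_i')=1-2\lambda.
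\end{equation}
Every pair consisting of a PE and a number $\lambda\neq0$ comes from a proper
system. Indeed, order each pair of offset exponents so that
$\sum\alpha_i\neq1$. Then take $c=A/\lambda$ and $a_i=\nu_i/\lambda$, and
solve $b_j+b_k=\alpha_i+c+a_i$. This gives $\gamma=1$ and $\beta=A$.

\subsection{Hypergeometric morphisms}

The `if' half of the next statement is Maier's construction.

\begin{proposition}\label{prop:crit}
Let $X$ be a proper gDH system, $\tilde X$ any gDH system, and $R$ a
nonconstant rational function, with ramification index $e_s$ at~$s$. There is
a morphism $\tilde X\to X$ with $t=R(\tilde t)$ if and only if $\tilde X$ is
proper, $\tilde\lambda=\lambda$, and
\begin{enumerate}
\item[(a)] $\tilde\cN(s)=e_s\,\cN(R(s))$ for every $s\in\PP^1$;
\item[(b)] if $s\notin S$ and $R(s)=t_i$, then $m_i<\infty$.
\end{enumerate}
The morphism is then given by~\eqref{eq:recover}, and has degree $\deg R$.
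\end{proposition}

\begin{proof}
Let the morphism exist. If $\tilde\gamma=0$, then $\dot t=0$. If
$\tilde c=0$, then $\C(\tilde t,\tilde y)$ is stable under~$D$, and so
contains $t,\dot t,\ddot t$. Both contradict dominance. Next,
$v=\tilde v/R'+R''/R'^2$, and comparing coefficients of~$\tilde v^2$ in
${\rm d}v/{\rm d}t$ gives $\tilde\lambda=\lambda$. So $\tilde X$ is proper,
and its PE is the transform of that of~$X$ under
$\tilde f=(f\circ R)/R'^\lambda$. Conversely, if the PE's are so related,
then $R(\tilde t)$ satisfies the third-order equation for~$t$, and
\eqref{eq:recover} defines a morphism.

The transformed equation is Fuchsian, with offset exponents $e_s\cN(R(s))$
at~$s$. It has logarithms at~$s$ exactly when the original has them at
$R(s)$. A point with exponents $0,1$ and no logarithms is ordinary, and a PE
is determined by its exponents. Hence the relation between the PE's is
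equivalent to (a) and~(b). Finally,
$\C(\tilde x)=\C(\tilde t,\dot t,\ddot t)$ has degree $\deg R$ over
$\C(t,\dot t,\ddot t)$.
\end{proof}

\section{Rigidity and the List of Morphisms}

Throughout this section $X$ is a proper gDH system. The plan is to find
functions of $t,\dot t$ that cannot acquire poles under any morphism, and
that are therefore constant along projective lines in the source.

\subsection{Admissible differentials}

Call a rational $k$-differential $\omega=g(t)\,{\rm d}t^k$ \emph{admissible}
if it is holomorphic outside~$S$ and has a pole of order at most
$k(1-1/m_i)$ at each~$t_i$. A divisor is \emph{invariant} under a vector
field if the field preserves its ideal.

\begin{lemma}\label{lem:regular}
Let $\Delta$ be a regular vector field on a smooth variety~$Y$. Let $t,u$ be
algebraically independent rational functions on~$Y$, with $\Delta t\neq0$ and
$\gamma t(1-t)\Delta u=q(t,u)\Delta t$. If $g(t)\,{\rm d}t^k$ is admissible,
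then $g(t)(\Delta t)^k$ is regular on~$Y$.
\end{lemma}

\begin{proof}
It is enough to check regularity along each prime divisor~$Z$. This is clear
unless $t\equiv t_i$ on~$Z$. In that case let $\xi$ be $t-t_i$ (or $1/t$ if
$i=3$), and let $e\ge1$ be its order along~$Z$. If $Z$ is invariant, then
$\Delta\xi/\xi$ is regular along~$Z$, which suffices because the pole of the
differential has order at most~$k$.

Otherwise $\Delta$ is transverse to $Z$ at a generic point, and $\Delta\xi$
has order $e-1$. Near that point take analytic coordinates $(\sigma,\eta)$
with $\xi=\sigma^e$ and $\Delta\eta=0$. For each fixed~$\eta$, the function
$u(\sigma,\eta)$ is a solution of~\eqref{eq:riccati} that is single-valued
in~$\sigma$. It is therefore fixed by the $e$th power of the local monodromy.
Infinitely many solutions arise in this way, since $t,u$ are independent. A
M\"obius transformation with three fixed points is the identity, so $m_i$ is
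finite and divides~$e$. The order of $g(t)(\Delta t)^k$ along~$Z$ is then at
least
\[
k(e-1)-ek(1-1/m_i)=k(e/m_i-1)\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fibre}
In Lemma~\ref{lem:regular}, suppose that $Y=Y_0\times\PP^1$ and that the
signature is hyperbolic or crystallographic. Then $t\in\C(Y_0)$.
\end{lemma}

\begin{proof}
Every regular function on $Y$ comes from~$Y_0$. We apply this to
differentials
\begin{equation}\label{eq:omega}
\omega=t^{-n_1}(t-1)^{-n_2}\,{\rm d}t^k .
\end{equation}

Up to order, a hyperbolic signature is termwise at least $(2,3,7)$, $(2,4,5)$
or $(3,3,4)$. In the corresponding order, take
\[
(k;n_1,n_2,n_3)=(42;21,28,36),\quad(20;10,15,16),\quad(12;8,8,9).
\]
Then $n_i\le k(1-1/m_i)$ and $\sum n_i=2k+1$, so both $\omega$ and $t\omega$
are admissible. Hence $t$ is a quotient of two regular functions.

For a crystallographic signature take $k=\max m_i$ and $n_i=k(1-1/m_i)$.
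Then $\sum n_i=2k$, so $\omega$ is admissible, and
$G=t^{-n_1}(t-1)^{-n_2}(\Delta t)^k$ is a nonzero function on~$Y_0$. The
curve $z^k=t^{n_1}(t-1)^{n_2}$ is irreducible and has ramification index
$m_i$ over~$t_i$, so its genus is one. A generic fibre~$\PP^1$ is mapped
rationally to this curve by $(t,\,G^{-1/k}\Delta t)$. Such a map is constant.
\end{proof}

\subsection{The rigidity theorem}

\begin{theorem}\label{thm:rigid}
Let $X$ be a proper gDH system of hyperbolic or crystallographic signature.
\begin{enumerate}
\item Every morphism onto $X$ from an HQDS, in any number of variables, is
homogeneous of degree one. In the hyperbolic case, $t$ is a quotient of two
forms in~$\tilde x$ of degree at most~$42$.
\item Every morphism onto $X$ from a gDH system is hypergeometric, and its
source is proper.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let the source live on~$\C^r$. Use as coordinates a linear form
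$\tilde y$ and the ratios to~$\tilde y$ of $r-1$ complementary linear forms.
The field $\Delta=D/\tilde y$ sends each ratio to a polynomial in the ratios,
and sends $\tilde y$ to $\tilde y$ times such a polynomial. So it is regular
on $\C^{r-1}\times\PP^1_{\tilde y}$. By Lemma~\ref{lem:fibre}, $t$ is
homogeneous of degree zero. Since $D$ raises degrees by one,
\eqref{eq:recover} shows that each $x_i$ is homogeneous of degree one.

In the hyperbolic case, apply Lemma~\ref{lem:regular} with $Y=\C^r$ and
$\Delta=D$ to $\omega$ and~$t\omega$. The results are polynomials,
homogeneous of degree $k\le42$, with quotient~$t$.

(2) By (1), both $t$ and $u$ lie in $\C(\tilde t,\tilde u)$. On this field
$\tilde\delta$ acts as
$\tilde\gamma\tilde t(1-\tilde t)\partial_{\tilde t}
+\tilde q\,\partial_{\tilde u}$. As $\tilde q$ has degree at most two
in~$\tilde u$, this vector field is regular on
$\C_{\tilde t}\times\PP^1_{\tilde u}$. A second application of
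Lemma~\ref{lem:fibre} gives $t\in\C(\tilde t)$. The source is proper by
Proposition~\ref{prop:crit}.
\end{proof}

\subsection{The list}

Table~\ref{tab:list} displays sixteen coverings, under the labels used
in~\cite{Maier}. The number in a label is the degree. The angles are the
$\alpha_i$, up to sign. A source angle $e\alpha$ (or $e/m$) denotes a point
of~$S$ with ramification index~$e$ over the point of angle $\alpha$
(or~$1/m$). All other points over a point of angle $1/m$ have index~$m$.

\begin{table}[ht]
\caption{The classical coverings (left) and the sporadic ones (right).}
\label{tab:list}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l||l|l|l|}
\hline
$R$ & target & source & $R$ & target & source\\ \hline\hline
$\mathbf 2$ & $(\alpha,\alpha',\frac12)$ & $(\alpha,2\alpha',\alpha)$ &
$\mathbf 6'$ & $(\frac15,\frac14,\frac12)$ & $(\frac15,\frac14,\frac14)$\\
$\mathbf 3$ & $(\alpha,\frac13,\frac12)$ & $(\alpha,\frac12,2\alpha)$ &
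$\mathbf 8$ & $(\frac17,\frac13,\frac12)$ & $(\frac17,\frac13,\frac13)$\\
$\mathbf 4$ & $(\alpha,\frac13,\frac12)$ & $(\alpha,\frac13,3\alpha)$ &
$\mathbf 9$ & $(\frac17,\frac13,\frac12)$ & $(\frac17,\frac17,\frac12)$\\
$\mathbf 6$ & $(\alpha,\frac13,\frac12)$ & $(\alpha,\alpha,4\alpha)$ &
$\mathbf{10}$ & $(\frac17,\frac13,\frac12)$ & $(\frac17,\frac27,\frac13)$\\
$\mathbf{6_c}$ & $(\alpha,\frac13,\frac12)$ & $(2\alpha,2\alpha,2\alpha)$ &
$\mathbf{18}$ & $(\frac17,\frac13,\frac12)$ & $(\frac17,\frac17,\frac27)$\\
$\mathbf{3_c}$ & $(\alpha,\frac13,\frac13)$ & $(\alpha,\alpha,\alpha)$ &
$\mathbf{24_c}$ & $(\frac17,\frac13,\frac12)$ & $(\frac17,\frac17,\frac17)$\\
$\mathbf{4_{bq}}$ & $(\alpha,\frac14,\frac12)$ & $(\alpha,\alpha,2\alpha)$ &
$\mathbf{10}'$ & $(\frac18,\frac13,\frac12)$ & $(\frac18,\frac18,\frac13)$\\
&&& $\mathbf{12_{bq}}$ & $(\frac18,\frac13,\frac12)$ & $(\frac18,\frac18,\frac14)$\\
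&&& $\mathbf{12_c}$ & $(\frac19,\frac13,\frac12)$ & $(\frac19,\frac19,\frac19)$\\
\hline
\end{tabular}
\end{table}

We use two results of Vid\=unas about a covering of degree~$d$ that lifts a
hypergeometric equation to another, up to a radical factor.
\begin{enumerate}
\item[(V1)] Suppose that the points outside $S$ that lie over~$S$ have
exactly two images, with angles $1/m,1/m'$, where $m,m'\ge2$ are not both~$2$.
Then the covering is one of the six classical ones with $d\ge3$
\cite[\S\,3, Table~1]{Vid09}.
\item[(V2)] Suppose that the angles are $1/m_i$, with $\sum1/m_i<1$ and
$d\ge\max m_i$. Then the covering is one of the nine sporadic ones
\cite[\S\,2, Table~2]{Vid05}.
\end{enumerate}
Each of these coverings exists, and is unique up to M\"obius transformations.

\begin{theorem}\label{thm:list}
Let $X$ be a proper gDH system of hyperbolic or crystallographic signature.
Up to permutations of components, the morphisms from gDH systems onto~$X$ are
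exactly the maps~\eqref{eq:recover} with $t=R(\tilde t)$ as below. In each
case the source is any proper system with $\tilde\lambda=\lambda$ whose
offset exponents are given by Proposition~\ref{prop:crit}\textup{(a)}.
\begin{enumerate}
\item $R$ is the identity. The morphism is then linear.
\item $R$ is classical, and each $t_i$ whose target angle is listed as a
number $1/m$ is restricted of index~$m$.
\item $R$ is sporadic, and $X$ is a DH system with the listed angles.
\item The signature is crystallographic, each $t_i$ is restricted of
index~$m_i$, and $R$ is a nonconstant rational solution of
\begin{equation}\label{eq:isogeny}
R^{1/m_1-1}(R-1)^{1/m_2-1}R'
=\mathrm{const}\cdot\tilde t^{\,\theta_1-1}(\tilde t-1)^{\theta_2-1}.
\end{equation}
Here $(\theta_1,\theta_2,\theta_3)=(1/m_1,1/m_2,1/m_3)$, except that for
signature $(2,3,6)$ it may also be $(\frac13,\frac13,\frac13)$ or
$(\frac16,\frac16,\frac23)$.
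\end{enumerate}
\end{theorem}

\begin{proof}
Each listed covering satisfies (a) and (b) of Proposition~\ref{prop:crit}. In
case~(4) this is seen by comparing the orders of the two sides
of~\eqref{eq:isogeny} at each point. Conversely, by Theorem~\ref{thm:rigid}
every morphism comes from some~$R$, of degree $d$ say, that satisfies (a)
and~(b).

If $s\notin S$ and $R(s)=t_i$, then $e_s\alpha_i=\pm1$ and $m_i<\infty$. So
$e_s=m_i$, and $t_i$ is restricted of index~$m_i$. It follows that the
pull-back $R^*\omega$ of~\eqref{eq:omega} is holomorphic outside~$S$. Its
poles, like those of~$\omega$, have order less than~$k$, and its divisor has
degree $-2k$. So it has three poles, and hence $R(S)\subset S$. By~(a), $R$
is now unramified over the complement of~$S$. By the Riemann--Hurwitz
formula, $R^{-1}(S)\setminus S$ has $d-1$ points. Let $\varrho$ be the number
of their images, and note that every $m_i\ge2$.

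If $\varrho=0$, then $d=1$ and $R$ permutes~$S$. After a permutation of
components $R$ is the identity. By~\eqref{eq:recover}, the $x_i$ and the
$\tilde x_i$ are then two bases of the span of $\dot t/t$, $\dot t/(t-1)$ and
$\ddot t/\dot t$.

If $\varrho=1$, then $(d-1)m_i\le d$ for the relevant~$i$. So $d=m_i=2$, and
$R$ is~$\mathbf2$. If $\varrho=2$, then (V1) applies, because at most one
$m_i$ equals~$2$.

If $\varrho=3$, all three points are restricted, and \eqref{eq:fuchs} becomes
\[
\textstyle(1-2\lambda)\bigl(1-\sum 1/m_i\bigr)=0 .
\]
In the hyperbolic case $\lambda=\frac12$, so
$0=\nu_i+\nu_i'=(b_j+b_k-c)/\gamma$ for each~$i$. Thus $X$ is a DH system,
and (V2) applies. In the crystallographic case, pull back
$t^{1/m_1-1}(t-1)^{1/m_2-1}{\rm d}t$. The result has order $0$ outside~$S$,
and orders $\theta_j-1$ on~$S$, where each $\theta_j$ is a positive integer
multiple of $1/\max m_i$. Therefore $\sum\theta_j=1$ and \eqref{eq:isogeny}
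holds. The listed triples correspond to the partitions of $3$, $4$ and $6$
into three parts.
\end{proof}

\begin{remark*}
For a hyperbolic target, morphisms from gDH systems have degree at most~$24$.
By iteration, its self-morphisms have degree one. They are therefore linear,
and there are at most six of them.
\end{remark*}

\begin{example}
The coverings in case~(4) come from isogenies of elliptic
curves~\cite{Vid09}. One is
\[
R=\frac{\tilde t(\tilde t-2)^3}{(1-2\tilde t)^3},\qquad
R-1=\frac{(\tilde t-1)(\tilde t+1)^3}{(1-2\tilde t)^3}.
\]
The system with $a_i=-1$, $b_i=n-1$, $c=3n$ (where $n\neq0,-1$) has all three
points restricted of index~$3$. So it has self-morphisms of degree $4^l$ for
every $l\ge1$. For integer~$n$ this is the family e.II($n$) of~\cite{Maier}.
\end{example}

\section{gDH Systems with Exotic Morphisms}\label{sec:exotic}

\subsection{The exceptional families}

Call a proper system \emph{resonant} if one of its six offset exponents
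$\nu_i,\nu_i'$ equals $-\lambda/e$ for a positive integer~$e$. Consider the
following families of proper systems, in all of which $m_2=1$ is required.
\begin{enumerate}
\item[(E1)] $\alpha_2=\pm1$ and $\alpha_1\neq0$.
\item[(E2)] $\cN(t_2)=\{-\lambda,2-\lambda\}$ and $\alpha_1\notin\Q$.
\item[(E3)] $\cN(t_2)=\{-\lambda,3-\lambda\}$ and
$\alpha_3=\pm\alpha_1\notin\Q$.
\item[(E4)] $\cN(t_2)=\{-\lambda,1-\lambda\}$, $\alpha_1=\alpha_3=0$, and
$\lambda\in\Q$.
\end{enumerate}

\begin{theorem}\label{thm:exotic}
No member of \textup{(E1)--(E4)} is rigid, and neither is any image of one
under the quadratic morphism~$\mathbf2$. Up to permutations of components,
these are the only non-rigid proper gDH systems, apart possibly from systems
that are both spherical and resonant.
\end{theorem}

\subsection{A normal form}

Put $\zeta=t$, except that for signature $(\infty,2,2)$ define $\zeta$ by the
covering~$\mathbf2$, namely $t=4\zeta/(1+\zeta)^2$. Let
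\[
p=\dot\zeta/\zeta,\qquad \vartheta=D/p,\qquad
\varphi=p^\lambda,\qquad w=\vartheta\varphi/\varphi=\lambda\dot p/p^2 .
\]
Along solutions $\vartheta=\zeta\,{\rm d}/{\rm d}\zeta$, and $\varphi$
satisfies a Fuchsian equation in~$\zeta$. The functions $\zeta,p,w$ are
algebraically independent, and
\begin{equation}\label{eq:w}
\vartheta w+w^2+P_1(\zeta)\,w+P_2(\zeta)=0,\qquad P_1,P_2\in\C(\zeta).
\end{equation}

Suppose now that $m_2=1$ or that the signature is $(\infty,2,2)$. In $\C^*$
the equation for $\varphi$ can be singular only at $\zeta=\pm1$, where its
projective monodromy is trivial. Write the exponents there as
$\mu_\pm$ and $\mu_\pm+k_\pm$, with $k_\pm$ positive integers. If $m_2=1$,
then $(\mu_-,k_-)=(0,1)$. For signature $(\infty,2,2)$, both $k_\pm$ are odd.

After division by $(\zeta-1)^{\mu_+}(\zeta+1)^{\mu_-}$, the solutions are
holomorphic on the universal cover of~$\C^*$ and have moderate growth. So the
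generic solution is a constant multiple of $\chi N$, where
\[
\chi=\zeta^b(\zeta-1)^{\mu_+}(\zeta+1)^{\mu_-},\qquad
N=h_1(\zeta)-U h_0(\zeta).
\]
There are two cases, according to the monodromy at $\zeta=0$. In the
\emph{diagonal} case $U=K\zeta^a$, where $K$ is an arbitrary constant and
$a=\pm\alpha_1$, and $h_0,h_1$ are coprime polynomials that do not vanish
at~$0$. In the \emph{logarithmic} case $U=K+\log\zeta$, and $h_0,h_1$ are
rational. Solving
\begin{equation}\label{eq:wN}
w=\vartheta\chi/\chi+\vartheta N/N
\end{equation}
for $U$ defines it as an element of $\C(\zeta,w)$, with $\vartheta U=aU$ or
$\vartheta U=1$ respectively.

In the diagonal case with $a\notin\Q$, the Wronskian polynomial
$h_0\vartheta h_1-h_1\vartheta h_0-ah_0h_1$ has degree $\deg h_0+\deg h_1$.
Its only possible zeros are $\pm1$, where it has orders $k_\pm-1$. Thus
\begin{equation}\label{eq:degrees}
k_++k_--2=\deg h_0+\deg h_1 .
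\end{equation}
The exponent difference at $\zeta=\infty$ is $\pm(a+\deg h_0-\deg h_1)$. This
equals $\pm a$ exactly when $\deg h_0=\deg h_1$.

For signature $(\infty,2,2)$, the substitution $\zeta\mapsto-\zeta$
interchanges $t_2$ and~$t_3$. If one of $\zeta=\pm1$ is an ordinary point, we
may therefore take it to be~$-1$. The equation in $\zeta$ then belongs to a
proper system with $m_2=1$, and $X$ is the image of that system
under~$\mathbf2$.

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:exotic}]
Part~I constructs the exotic morphisms. Parts II--V show that there are no
other targets.

\smallskip
\emph{Part I: Constructions.} An exotic morphism followed by a hypergeometric
one is exotic, since $\C(\tilde t)$ is algebraically closed in
$\C(\tilde x)$. So only the four families need be treated. For each we give a
function $\tilde t\in\C(x)$, algebraically independent of $t=\zeta$, with
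three properties: $\dot{\tilde t}/\tilde t$ is a nonzero constant multiple
of~$p$; a nonzero power of it satisfies a PE in~$\tilde t$; and
$\zeta\in\C(\tilde t,p,w)$. Then
$\C(\tilde t,\dot{\tilde t},\ddot{\tilde t})=\C(x)$, and by
\S\,\ref{subsec:coords} we obtain an exotic birational morphism from a proper
system.

In (E1), $\varphi/(\zeta-1)^\mu$ satisfies an Euler equation, where
$\mu=\mu_+$. Hence
\[
\varphi\propto\zeta^b(\zeta-1)^\mu(1-U),\qquad
w=b+\frac{\mu\zeta}{\zeta-1}-\frac{aU}{1-U},\qquad a\neq0 .
\]
If $\mu\neq0$, take $\tilde t=U$. Along solutions $\zeta=K'U^{1/a}$, so
\[
p^{\lambda/\mu}\propto U^{b/(a\mu)}(1-U)^{1/\mu}\,(K'U^{1/a}-1),
\]
which satisfies a PE in~$U$. If $\mu=0$, take $\tilde t=U\zeta^{\pm1}$, with
the sign chosen so that $a\pm1\neq0$. Then $\varphi$ is a combination of two
fixed powers of~$\tilde t$. In both cases the formula for $w$ shows that
$\zeta\in\C(\tilde t,w)$.

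In (E2) and (E3), $\chi=\zeta^b$. By~\eqref{eq:degrees} and the sentences
after it, $h_1/h_0$ has degree one. Writing $h_i=h_{i0}+h_{i1}\zeta$, we find
\[
\varphi\propto U^{b/a}\bigl[(h_{10}-h_{00}U)+K'U^{1/a}(h_{11}-h_{01}U)\bigr].
\]
So $\varphi$ satisfies a second-order Fuchsian equation in~$U$. The curve
$N=0$ is a graph over each of the variables $\zeta$ and~$U$. In either
variable, the singular points in~$\C^*$ are the zeros of the Wronskian, and
they correspond to the points of $(\C^*)^2$ at which $N=\vartheta N=0$. There
is just one such point, say $(1,U_0)$. Take $\tilde t=U/U_0$. Since
$w=b+\vartheta N/N$ has degree one in $\zeta$ over $\C(U)$, we have
$\zeta\in\C(\tilde t,w)$.

In (E4), $\varphi=\zeta^\nu(K_1+K_2\log\zeta)$ for some~$\nu$, and
$\vartheta w=-(w-\nu)^2$. Choose a nonzero integer $n$ with
$n\lambda\in\mathbb Z$ and $1+n\nu\neq0$, and take
$\tilde t=\zeta\,p^{n\lambda}(w-\nu)^n$. Then
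$\vartheta\tilde t=(1+n\nu)\tilde t$, so
$\varphi=\tilde t^{\,\nu/(1+n\nu)}(K_1'+K_2'\log\tilde t)$, as required. This
morphism is not homogeneous.

\smallskip
\emph{Part II: Invariant points.} From now on let $\tilde X\to X$ be exotic,
with $\tilde X$ proper. By Theorem~\ref{thm:rigid}, $X$ is cylindrical or
spherical. We work in an algebraic closure of $\C(\tilde x)$, and let $\K$ be
the algebraic closure of $\C(\tilde t)$ in it. The derivation
$\partial=D/\dot{\tilde t}$ acts on $\K(\tilde u)$, and preserves the local
ring of every point of $\PP^1(\K)$. Call the point \emph{invariant} if
$\partial$ also preserves the maximal ideal. Since $\tilde\beta\neq0$, the
point $\tilde u=\infty$ is not invariant. The invariant points are the
algebraic solutions of the Riccati equation of~$\tilde X$. Computing with a
uniformizer gives the following.
\begin{enumerate}
\item[$(*)$] For nonzero $\phi\in\K(\tilde u)$, the function
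$\partial\phi/\phi$ has a simple pole at each non-invariant zero or pole
of~$\phi$, and has no other poles.
\end{enumerate}
Note also that if $p=\theta\,\dot{\tilde t}$ with $\theta\in\K$, then
\begin{equation}\label{eq:wlinear}
\vartheta=\theta^{-1}\partial,\qquad
w=\lambda\theta^{-1}(\theta'/\theta+\tilde v).
\end{equation}
In this event $w$ is a polynomial of degree one in $\tilde u$ over~$\K$.

In Parts III and IV the signature is $(\infty,1,\infty)$ or $(\infty,2,2)$.
Then $({\rm d}\zeta/\zeta)^2$ equals ${\rm d}t^2/t^2$ or
${\rm d}t^2/[t^2(1-t)]$, and is admissible. Lemma~\ref{lem:regular}, applied
to $\tilde\delta$ on $\C^2\times\PP^1_{\tilde y}$, gives
\begin{equation}\label{eq:G}
p^2=\tilde y^2\,G(\tilde t,\tilde u)
\end{equation}
for a polynomial~$G$. Let $\cE=\tilde y\partial_{\tilde y}$, so that
$[\cE,D]=D$. By~\eqref{eq:G} we have $\cE p=p$. Hence $\cE$ commutes with
$\vartheta$ and annihilates~$w$. Applying $\cE$ to~\eqref{eq:w} yields
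\begin{equation}\label{eq:euler}
\bigl[P_1'(\zeta)\,w+P_2'(\zeta)\bigr]\,\cE\zeta=0 .
\end{equation}

\smallskip
\emph{Part III: Cylindrical signature, $\cE\zeta\neq0$.}
By~\eqref{eq:euler}, $P_1$ and $P_2$ are constant, so $\zeta=\pm1$ are
ordinary points. If $w^2+P_1w+P_2$ has distinct roots, the equation in
$\zeta$ belongs to~(E1). Otherwise $\vartheta w=-(w-\nu)^2$, and it belongs
to (E4) provided that $\lambda\in\Q$. Suppose that $\lambda\notin\Q$.

Put $U=1/(w-\nu)$, so that $\vartheta U=1$ and
$\vartheta p/p=(\nu+1/U)/\lambda$. The functions $U$, $e^U$ and
$U^{1/\lambda}e^{\nu U/\lambda}$ of a complex variable~$U$ are algebraically
independent, because the last has infinitely many branches. They generate a
differential field isomorphic to $\C(U,\zeta,p)$. So that field and its
algebraic closure have $\C$ as field of constants. Now $H=\cE\zeta/\zeta$
satisfies $\vartheta H=\cE(1)=0$. Thus $H\in\C^*$, and $H$ is rational since
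$\zeta$ is algebraic in~$\tilde y$.

Choose an integer $n\ge1$ with $nH\in\mathbb Z$, and put
$V=p^{nH}\zeta^{-n}$. As $\cE U=\cE V=0$, both $U$ and $V$ are algebraic
functions of $(\tilde t,\tilde u)$. Along solutions,
\[
V=\mathrm{const}\cdot U^{nH/\lambda}\,e^{\,n(H\nu/\lambda-1)U}.
\]
Moreover $U^2\in\C(\tilde t,\tilde u)$. (For signature $(\infty,2,2)$, the
symmetry $\zeta\mapsto1/\zeta$ forces $\nu=0$ and sends $U$ to~$-U$.) Suppose
that $U^2$ had a non-invariant zero or pole. Along a solution crossing it at
a generic point, $U$ and $V$ would be Puiseux series in~$\tilde t$, with $U$
tending to $0$ or~$\infty$. The last display rules this out, since
$nH/\lambda$ is irrational.

By $(*)$, then, $\partial U/U=\theta\in\K^*$. Since $DU=p$, this says that
$p=\theta U\dot{\tilde t}$. Taking logarithmic derivatives gives
\[
\tilde v=\theta(\nu U+1)/\lambda-\theta-\theta'/\theta .
\]
The left side has a pole at the non-invariant point $\tilde u=\infty$, and
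the right side does not. This contradiction shows that $\lambda\in\Q$.

\smallskip
\emph{Part IV: Cylindrical signature, $\cE\zeta=0$.} Now
$t,u\in\C(\tilde t,\tilde u)$. Lemma~\ref{lem:regular}, applied on
$\C\times\PP^1_{\tilde u}$, shows that $G$ depends on $\tilde t$ alone. So
$p=\theta\,\dot{\tilde t}$ with $\theta\in\K^*$, and \eqref{eq:wlinear}
holds. Also $\zeta\in\K(\tilde u)$; for signature $(\infty,2,2)$ this follows
from $(1-\zeta)/(1+\zeta)=\vartheta t/t$.

The only $\partial$-constants in $\K(\tilde u)$ are the complex numbers.
Indeed, this field is algebraic over $\C(t,u)$. Any other constant would
therefore give \eqref{eq:riccati} a rational first integral, making its
solutions algebraic, contrary to $m_1=\infty$. In particular there are at
most two invariant points, since the cross-ratio of $\tilde u$ with three of
them would be a constant.

The morphism is exotic, so $\zeta\notin\K$. As $\partial\zeta/\zeta=\theta$,
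the zeros and poles of $\zeta$ are invariant. Hence there are exactly two
invariant points, say $\tilde W=W_1,W_2$, with $\tilde W$ as
in~\eqref{eq:GHE}. For $M=(\tilde W-W_1)/(\tilde W-W_2)$ we have
\[
\partial M=(W_2-W_1)M,\qquad \zeta=gM^i,
\]
where $g\in\K^*$ and $i$ is a nonzero integer.

Consider the logarithmic case. Since $\partial U=\theta$, the poles of $U$
are invariant, so $U$ is a Laurent polynomial $\sum U_lM^l$ over~$\K$. For
$l\neq0$ the term $U_lM^l$ is a $\partial$-constant, and hence vanishes. Thus
$U\in\K$, and
\[
{\rm d}U=\theta\,{\rm d}\tilde t={\rm d}g/g+i\,(W_2-W_1)\,{\rm d}\tilde t .
\]
Each of $W_1,W_2$ is the logarithmic derivative of a solution of a Fuchsian
equation. So the right side has at most simple poles on a compact Riemann
surface carrying these algebraic functions. A nonzero exact differential has
a multiple pole. The logarithmic case is therefore impossible.

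In the diagonal case $a\notin\Q$, because $m_1=\infty$. By $(*)$, we have
$U=g_1M^j$ with $g_1\in\K^*$. Write $(i,j)=l\,(i_0,j_0)$, with $l\ge1$ and
$i_0,j_0$ coprime, and let $V=U^{i_0}\zeta^{-j_0}\in\K$. Then
$\vartheta V=(i_0a-j_0)V\neq0$, so $V$ is transcendental over~$\C$. The map
$M\mapsto(\zeta,U)$ is $l$-to-one from $\K^*$ onto the curve
$U^{i_0}\zeta^{-j_0}=V$ in $(\K^*)^2$.

We count the poles of~\eqref{eq:wN} at points $M\in\K^*$, none of which is
invariant. Put $\rho(\zeta)=(h_1/h_0)^{i_0}\zeta^{-j_0}$. The zeros of~$N$
correspond, $l$-to-one, to the roots of $\rho(\zeta)=V$. There are $\deg\rho$
distinct roots, and none lies in~$\C$. By $(*)$, these zeros give
$l\deg\rho$ poles of~$w$. Each nonzero $\mu_\pm$ gives $|i|$ further poles,
at which $\zeta=\pm1$. But by~\eqref{eq:wlinear}, $w$ has only one pole.
Hence
\[
l\deg\rho+|i|\cdot\#\{\pm:\mu_\pm\neq0\}\le1 .
\]
Since $\deg\rho\ge\max(\deg h_0,\deg h_1)$, two possibilities remain.

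In the first, $h_0,h_1$ are constant and at most one of $\mu_\pm$ is nonzero.
By~\eqref{eq:degrees}, $k_\pm=1$. So one of $\zeta=\pm1$ is ordinary, and the
equation in $\zeta$ belongs to~(E1).

In the second, $\mu_\pm=0$ and $\max(\deg h_0,\deg h_1)=1$. Then $k_++k_-$ is
$3$ or~$4$. Since $k_-$ is odd, one of $k_\pm$ is~$1$, and that point is
ordinary. The other is $2$ or~$3$, and if it is~$3$ then
$\deg h_0=\deg h_1$. So the equation in $\zeta$ belongs to (E2) or~(E3).

\smallskip
\emph{Part V: Spherical signature, not resonant.} Suppose that $t\equiv t_i$
on a divisor of $\C^2\times\PP^1_{\tilde y}$ that is not invariant
under~$\tilde\delta$. The divisors $\tilde y=0,\infty$ are invariant, so a
solution of $\tilde X$ crosses this one at a finite time~$\tau_0$. There
$\xi\sim\mathrm{const}\cdot(\tau-\tau_0)^e$ for a positive integer~$e$. Thus
$(\dot\xi/\xi)^\lambda$ is $\xi^{-\lambda/e}$ times a power series in
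$\xi^{1/e}$ with nonzero constant term. This makes $-\lambda/e$ an offset
exponent, which is excluded.

It follows that $\tilde\delta t/t$ and $\tilde\delta t/(t-1)$ are regular on
$\C^2\times\PP^1_{\tilde y}$. They are therefore polynomials in
$\tilde t,\tilde u$, and taking their quotient shows that
$t\in\C(\tilde t,\tilde u)$. By $(*)$ they have degree at most one
in~$\tilde u$. As the morphism is exotic, $t$ has degree exactly one
in~$\tilde u$.

Permute the components of $X$ so that $t\neq0,\infty$ at $\tilde u=\infty$.
Then $\partial t/t=\theta\in\K^*$. So the point $t=1$ is not invariant, and
it must be $\tilde u=\infty$. With $\zeta=t$, Eq.~\eqref{eq:wlinear} gives
\[
w=\phi+\mu\,\zeta/(\zeta-1),\qquad \phi,\mu\in\K .
\]
The double pole of~\eqref{eq:w} at $\zeta=1$ shows that $\mu$ satisfies the
indicial equation there, so $\mu\in\C$. Then $\phi$ is the logarithmic
derivative of $\varphi/(\zeta-1)^\mu$, and satisfies an equation of the
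form~\eqref{eq:w} with coefficients $\hat P_1,\hat P_2\in\C(\zeta)$. Both
$\phi$ and $\vartheta\phi$ lie in~$\K$, and $\zeta$ is transcendental
over~$\K$. Differentiating in~$\zeta$ gives $\hat P_1'\phi+\hat P_2'=0$.
Since $\zeta,\phi$ are algebraically independent, $\hat P_1$ and $\hat P_2$
are constant. Hence $\alpha_2=\pm1$ and $m_2=1$. Finally $\alpha_1\neq0$,
because $m_1$ is finite. So $X$ belongs to~(E1).
\end{proof}

\subsection{Sharpness and examples}

\begin{theorem}\label{thm:sharp}
The proper gDH systems of a given signature are all rigid if and only if the
signature is hyperbolic or crystallographic.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{thm:rigid}, we need a non-rigid system of each other
signature. The family (E1) contains systems of signature $(m,1,m)$ for all
$1\le m\le\infty$: take an Euler equation with $\alpha_1=1/m$, or with
$\alpha_1$ irrational. For $(\infty,2,2)$, take $\cN(t_1)=\{\pm a/2\}$ with
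$a\notin\Q$, and let $t_2,t_3$ be restricted of index~$2$. This system is a
quadratic image of a member of~(E1).

Any remaining signature is that of a finite group of M\"obius
transformations, with all $m_i\ge2$. Let $R$ be the quotient map of the
group. The system $\dot x_i=x_i^2$ has $a_i=b_i=1$ and $c=2$, so its PE is
$f''=0$ and $\lambda=\frac12$. It lies in~(E1). By
Proposition~\ref{prop:crit}, $R$ maps it onto the DH system with
$\alpha_i=-1/m_i$, which is therefore not rigid.
\end{proof}

\begin{example}
Exotic morphisms can be linear. Suppose that $a_1+b_1=a_3+b_3=c$, and let
$x'=(x_1-x_2,\,-x_2,\,x_3-x_2)$. Substitution shows that $x'$ satisfies the
gDH system with $c'=a_1+a_3-c$ and
\[
a'=(a_1,\;c'-b_2,\;a_3),\qquad b'=(c'-a_1,\;c-a_2,\;c'-a_3).
\]
Here $t'=x_3/x_1$ is not a function of~$t$. For instance, the parameter
vector $(1,0,1;0,0,0;1)$, with $\lambda=2$, is taken to $(1,1,1;0,1,0;1)$,
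with $\lambda=1$. Up to permutation and scaling, these are two separate
entries of the Painlev\'e table in~\cite[\S\,4]{Maier}, namely II (with
$n=1$) and e.IV.3(2). The two entries are thus linearly equivalent.
\end{example}

What remains open is the rigidity of individual resonant systems of spherical
signature. They lie in a countable union of subvarieties of codimension four
in the parameter space. Theorem~\ref{thm:sharp} supplies non-rigid systems of
every spherical signature, but we have not determined all of them. Morphisms
onto improper systems, and rational maps that are not dominant, have not been
considered.

\begin{thebibliography}{99}

\bibitem{BCFN} D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag, and J.~Nagloo,
\emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem{Brunella} M.~Brunella, \emph{Foliations on complex projective
surfaces}, arXiv:math/0212082.

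\bibitem{CF} S.~Cantat and C.~Favre, \emph{Sym\'etries birationnelles des
surfaces feuillet\'ees}, J. Reine Angew. Math. \textbf{561} (2003), 199--235.

\bibitem{CFN} G.~Casale, J.~Freitag, and J.~Nagloo,
\emph{Ax--Lindemann--Weierstrass with derivatives and the genus~$0$ Fuchsian
groups}, Ann. of Math. (2) \textbf{192} (2020), 721--765.

\bibitem{FP} C.~Favre and J.~V. Pereira, \emph{Foliations invariant by
rational maps}, Math. Z. \textbf{268} (2011), 753--770.

\bibitem{Goursat} \'E.~Goursat, \emph{Sur l'\'equation diff\'erentielle
lin\'eaire qui admet pour int\'egrale la s\'erie hyperg\'eom\'etrique}, Ann.
Sci. \'Ecole Norm. Sup. (2) \textbf{10} (1881), suppl., 3--142.

\bibitem{Guillot} A.~Guillot, \emph{Sur les \'equations d'Halphen et les
actions de $\mathrm{SL}_2(\mathbf C)$}, Publ. Math. Inst. Hautes \'Etudes
Sci. \textbf{105} (2007), 221--294.

\bibitem{GM} A.~Guillot and L.~G. Mendes, \emph{Birational geometry of
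special quotient foliations and Chazy's equations}, arXiv:2503.14787.

\bibitem{HM} J.~Harnad and J.~McKay, \emph{Modular solutions to equations of
generalized Halphen type}, Proc. R. Soc. Lond. Ser.~A \textbf{456} (2000),
261--294.

\bibitem{Maier} R.~S. Maier, \emph{Quadratic differential systems and Chazy
equations, I}, arXiv:1203.0283.

\bibitem{Vid05} R.~Vid\=unas, \emph{Transformations of some Gauss
hypergeometric functions}, J. Comput. Appl. Math. \textbf{178} (2005),
473--487; arXiv:math/0310436.

\bibitem{Vid09} R.~Vid\=unas, \emph{Algebraic transformations of Gauss
hypergeometric functions}, Funkcial. Ekvac. \textbf{52} (2009), 139--180;
arXiv:math/0408269.

\end{thebibliography}

\end{document}
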